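\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,top=3cm,left=3cm,right=2cm,bottom=2cm]{geometry}

\newcommand{\add}{\mathrm{add}}\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}\newcommand{\cl}{\mathrm{cl}}
\newcommand{\I}{\mathcal{I}}\newcommand{\M}{\mathcal{M}}\newcommand{\N}{\mathcal{N}}
\newcommand{\bb}{\mathfrak{b}}\newcommand{\dd}{\mathfrak{d}}\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\Sb}{\mathbb{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thm}{Theorem}\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
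\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The possible values of the cardinal characteristics of Yorioka ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona and Mej\'ia forced the additivity, covering, uniformity and cofinality of many Yorioka ideals to be pairwise different. We determine which values can occur. Over a model of GCH, cardinals $\mu<\nu<\kappa<\lambda$ can be forced to be these four invariants for all Yorioka ideals if and only if $\mu$ is regular and uncountable and $\nu,\kappa,\lambda$ have cofinality at least $\mu$. The restriction on $\nu$ is a new theorem of ZFC whose analogue fails for the null ideal. For additivity $\aleph_1$ we list all possible values, with the covering and the uniformity in either order.
\end{abstract}

\maketitle

\section{Introduction}

Yorioka \cite{Yo} wrote the ideal of strong measure zero subsets of $2^\omega$ as an intersection of $\sigma$-ideals $\I_f$, one for each increasing $f\in\omega^\omega$. These \emph{Yorioka ideals} are contained in the null ideal $\N$, and their cardinal invariants fit into Cicho\'n's diagram (Theorem \ref{known}). The main result of Cardona and Mej\'ia \cite{CM} provides a function $f_0$ and a ccc poset forcing
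\begin{equation}\label{four}
\add(\I_f)<\cov(\I_f)<\non(\I_f)<\cof(\I_f)
\end{equation}
for all increasing $f\geq^*f_0$. Brendle, Cardona and Mej\'ia \cite{BCM} obtained \eqref{four} for every $f$, with regular values for the first three cardinals; \eqref{four} also holds in the model of Cicho\'n's maximum from \cite{GKMS}. Invariants of different Yorioka ideals are separated in \cite{KO14,KM,CKM}. As far as we know, in every published model of \eqref{four} the covering number is regular and at most $\cf(\non(\I_f))$.

Our objective is to find exactly which cardinals can be the four invariants. Call a quadruple $(\mu,\nu,\kappa,\lambda)$ of infinite cardinals \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\mu$ is regular and uncountable, and $\nu,\kappa\leq\lambda$;
\item $\cf(\nu)$, $\cf(\kappa)$ and $\cf(\lambda)$ are all $\geq\mu$;
\item if $\max\{\nu,\kappa\}=\lambda$ then $\min\{\nu,\kappa\}\leq\cf(\lambda)$.
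\end{enumerate}
Say that $\I_f$ \emph{has type} $(\mu,\nu,\kappa,\lambda)$ if these are its additivity, covering, uniformity and cofinality, in this order. Call an increasing $f$ \emph{steady} if $f(n^2)\geq nf(n)$ for almost all $n$. The identity is steady, and so is $n\mapsto nf_0(n)$ for any increasing $f_0$.

\begin{thm}\label{A}
If $f$ is steady then the type of $\I_f$ is admissible. In particular, $\cf(\cov(\I_f))\geq\add(\I_f)$.
\end{thm}

By contrast, Shelah \cite{Sh00} proved that $\cov(\N)$ can have countable cofinality. Theorem \ref{A} shows that $\cov(\N)<\cov(\I_{\id})$ whenever this happens. Our main result is the following converse.

\begin{thm}\label{B}
Assume GCH. Let $\mu,\nu,\kappa,\lambda$ be infinite cardinals such that either $\mu=\aleph_1$, or there is a regular $\theta$ with $\nu\leq\theta\leq\kappa$. The following are equivalent.
\begin{enumerate}[(a)]
\item $(\mu,\nu,\kappa,\lambda)$ is admissible.
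\item Some ccc poset forces that $\I_f$ has type $(\mu,\nu,\kappa,\lambda)$ for every increasing $f$.
\item In some cofinality preserving extension, $\I_f$ has type $(\mu,\nu,\kappa,\lambda)$ for some steady $f$.
\end{enumerate}
\end{thm}

The hypothesis holds whenever $\nu<\kappa$. Hence the strictly increasing quadruples that can be the common type of all $\I_f$, or of all $\I_f$ with $f\geq^*f_0$, are exactly those where $\mu$ is regular and uncountable and (A2) holds. For instance, $(\aleph_2,\aleph_{\omega_3},\aleph_{\omega_3+\omega_2},\aleph_{\omega_4})$ occurs, while $(\aleph_2,\aleph_{\omega_1},\aleph_{\omega_1+1},\aleph_{\omega_1+2})$ does not. We do not settle the admissible quadruples with $\mu>\aleph_1$ in which $\kappa<\nu$, or $\kappa=\nu$ is singular.

For $\mu=\aleph_1$ there is no assumption on the order of $\nu$ and $\kappa$, and the model decides all of Cicho\'n's diagram. Here $\M$ is the meager ideal.

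\begin{thm}\label{C}
Assume GCH. If $(\aleph_1,\nu,\kappa,\lambda)$ is admissible then some ccc poset forces
\[\bb=\aleph_1,\quad \cov(\N)=\non(\M)=\nu,\quad \cov(\M)=\non(\N)=\kappa,\quad \dd=\cc=\lambda.\]
\end{thm}

The closest earlier result is due to Brendle \cite{Br}. His shattered iterations force the two middle equalities for regular $\kappa<\nu$, and he leaves $\bb$ and $\dd$ in that model open. Theorem \ref{C} yields $\add<\non<\cov<\cof$ for all Yorioka ideals, the order asked for in \cite[Sect.~6]{CM}, and the three larger cardinals may all be singular. The problem of making $\non(\M)$ singular, below or above $\cov(\M)>\aleph_1$, is raised in \cite[Sect.~12]{CMU}.

We use two constructions. The first adds generic continuous functions, evaluates them at random points, and keeps only the points and the values. It builds on the fact that a Cohen real followed by a random real produces a Cohen real over the random extension (see \cite{CP,Pa}). The second is a FS (finite support) iteration with non-transitive memory, followed by one random real. Such memories, and their analysis through an auxiliary iteration, come from \cite{Sh00}. Working inside a saturated larger iteration is the idea of corrected iterations \cite{Sh21,HS}, and the ultrafilter limits follow \cite{Mi,GMS}.

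The paper is organized as follows. Section \ref{SecPre} fixes notation, and Section \ref{SecZFC} proves Theorem \ref{A}. Section \ref{SecPres} describes both constructions and what they preserve. Section \ref{SecCon} proves Theorems \ref{B} and \ref{C}, and Section \ref{SecQ} discusses what remains open.

\section{Notation and preliminaries}\label{SecPre}

``Increasing'' means strictly increasing, and ``almost all'' means all but finitely many. For $x,y\in\omega^\omega$, $x=^\infty y$ means that $x(n)=y(n)$ infinitely often, and $x\neq^*y$ is its negation. A \emph{slalom of width $H$} is a function $\varphi$ with $\varphi(n)\in[\omega]^{\leq H(n)}$. It \emph{localizes} $x$ if $x(n)\in\varphi(n)$ for almost all $n$, and $x$ \emph{avoids} it if $x(n)\notin\varphi(n)$ for almost all $n$.

\begin{theorem}[Bartoszy\'nski, see {\cite[Sect.~2.3 and 2.4]{BJ}}]\label{bart}
$\add(\N)$ is the least size of a subset of $\omega^\omega$ that is not localized by one slalom of width $\id$. For any $H\geq1$, $\non(\M)$ is the least size of a family of slaloms of width $H$ that is not avoided by a single real, and $\cov(\M)$ is the least size of a set $E\subseteq\omega^\omega$ such that every slalom of width $H$ is avoided by some member of $E$.
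\end{theorem}

For $H=1$ this describes $\non(\M)$ and $\cov(\M)$ in terms of $\neq^*$.

\subsection{Yorioka ideals}

For increasing $f$, a set $X\subseteq2^\omega$ belongs to $\I_f$ if there is $\sigma\in(2^{<\omega})^\omega$ such that every member of $X$ extends $\sigma(i)$ for infinitely many $i$ and, for each $k$, $|\sigma(i)|\geq f(i^k)$ for almost all $i$.

\begin{theorem}[{\cite{Yo,KO08}}, see {\cite[Sect.~2 and 3]{CM}}]\label{known}
$\I_f$ is a $\sigma$-ideal, $\I_f\subseteq\I_{\id}\subseteq\N$, and
\[\begin{array}{ll}
\add(\N)\leq\add(\I_f)\leq\bb, & \cov(\N)\leq\cov(\I_f)\leq\non(\M),\\
\dd\leq\cof(\I_f)\leq\cof(\N), & \cov(\M)\leq\non(\I_f)\leq\non(\N).
\end{array}\]
\end{theorem}

\subsection{Forcing}

Let $g=\la g_a:a\in L\ra$ be a sequence of names for reals in a complete Boolean algebra. An \emph{event} is a Borel set, coded in the ground model $V$, in the product of countably many of the corresponding Polish spaces. A \emph{term} is a Borel function, coded in $V$, from such a product into $\omega^\omega$. It is a term \emph{over $A$} if its coordinates lie in $A\subseteq L$.

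The truth values of the statements ``$g\in B$'', for events $B$, form a $\sigma$-subalgebra, which we call \emph{the algebra of $g$}. If it is ccc then it is a complete subalgebra, and every member of $\omega^\omega$ in its extension has the form $h(g)$ for a term $h$. In that case it forces $\cc\leq(|L|+2)^{\aleph_0}$, computed in $V$.

\section{ZFC results}\label{SecZFC}

Fix an increasing $f$. Put $w(n):=2^{2^n}$, $F(n):=f(w(n))$ and, for $n\geq1$, $J_n:=[F(n-1),F(n))$. Then $F\geq w$ and $|J_n|\geq w(n)-w(n-1)\geq2^n$. For a sequence $S$ with $S_n\subseteq2^{F(n)}$, let
\[[S]_\infty:=\{x\in2^\omega:\exists^\infty n\ (x\res F(n)\in S_n)\},\qquad
[S]_*:=\{x\in2^\omega:\forall^\infty n\ (x\res F(n)\in S_n)\}.\]
Call $S$ \emph{thin} if, for each $k$, $|S_n|^k\leq w(n)$ for almost all $n$. Call $S$ \emph{narrow} if $|S_n|\leq d(n):=w(\lfloor n/2\rfloor+1)$ for almost all $n$.

\begin{lemma}\label{thin}
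$X\in\I_f$ iff $X\subseteq[S]_\infty$ for some thin $S$.
\end{lemma}
\begin{proof}
Let $\sigma$ witness $X\in\I_f$, and let $S_n$ consist of the strings $\sigma(i)\res F(n)$ with $F(n)\leq|\sigma(i)|<F(n+1)$. Then $X\subseteq[S]_\infty$. Given $k$, for large $n$ each such $i$ satisfies $f(i^k)<F(n+1)=f(w(n)^2)$. Hence $|S_n|\leq w(n)^{2/k}+1$, and $S$ is thin.

Conversely, let $S$ be thin, without loss of generality with all $S_n\neq\emptyset$. Let $\sigma$ list $S_0,S_1,\ldots$ in this order. Given $k$, $(\sum_{m\leq n}|S_m|)^k\leq w(n)$ for large $n$. So $f(i^k)\leq F(n)=|\sigma(i)|$ when $\sigma(i)\in S_n$.
\end{proof}

The next lemma adapts the argument of Bartoszy\'nski and Raisonnier--Stern that derives localization from additivity (see \cite[Sect.~2.3]{BJ}).

\begin{lemma}\label{loc}
Every subset of $2^\omega$ of size $<\add(\I_f)$ is contained in $[T]_*$ for some narrow $T$. Moreover, $2^\omega$ is the union of $\cof(\I_f)$ many such sets.
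\end{lemma}
\begin{proof}
Let $P$ consist of the last $2^j$ points of each $J_j$. Write $s\approx t$ if $s$ and $t$ agree outside $P$ wherever both are defined. Each $\approx$-class in $2^{F(n)}$ has size $\leq w(n+1)$. For $x\in2^\omega$ define
\[N_x:=\{z\in2^\omega: z\approx x\text{ and, for infinitely many }n,\ z\text{ agrees with }x\text{ on }[F(n),F(2n))\}.\]
For a fixed $n$, the $z$ in question have at most $w(n+1)$ restrictions to $F(2n)$. So $N_x\in\I_f$ by Lemma \ref{thin}. For thin $S$ put
\[U^S_n:=\{t\in2^{F(n)}:t\approx s\text{ for some }s\in S_j\text{ with }n<j\leq2n\}.\]
For large $n$, $|U^S_n|\leq n\cdot w(2n)\cdot w(n+1)\leq w(2n+1)$. We claim that
\begin{equation}\label{tukey}
N_x\subseteq[S]_\infty\ \Longrightarrow\ x\in[U^S]_*.
\end{equation}
Suppose $x\res F(n)\notin U^S_n$ for all $n$ in an infinite set $D$. We may assume that the intervals $(n,2n]$, $n\in D$, are disjoint. Build $z\approx x$ block by block. If $j$ lies in one of these intervals, copy $x$ on $J_j$; then $z\res F(j)\notin S_j$ by the choice of $D$. For any other large $j$ there are $w(j)>|S_j|$ ways to define $z$ on $P\cap J_j$, so we can arrange $z\res F(j)\notin S_j$. Then $z\in N_x\smallsetminus[S]_\infty$, which proves \eqref{tukey}.

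To reduce the width we apply \eqref{tukey} twice. For $x\in[U^S]_*$, let $x^S\in2^\omega$ be a concatenation of strings of lengths $2^{2n+1}$ ($n<\omega$) in which, for large $n$, the $n$-th string gives the position of $x\res F(n)$ in $U^S_n$. For large $n$ this string ends before $2^{2n+2}\leq F(\lfloor n/4\rfloor)$. Therefore, if $x^S\in[U^{S'}]_*$, then for large $n$ the string $x\res F(n)$ is among the at most $w(2\lfloor n/4\rfloor+1)\leq d(n)$ strings decoded from the members of $U^{S'}_{\lfloor n/4\rfloor}$. This defines a narrow $T^{S,S'}$ such that
\[N_x\subseteq[S]_\infty\text{ and }N_{x^S}\subseteq[S']_\infty\ \Longrightarrow\ x\in[T^{S,S'}]_*.\]
Both assertions follow.
\end{proof}

\begin{lemma}\label{code}
If $f$ is steady then there are maps $T\mapsto y_T\in2^\omega$, for narrow $T$, and $S\mapsto\hat S$, between thin sequences, such that $y_T\in[S]_\infty$ implies $[T]_*\subseteq[\hat S]_\infty$.
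\end{lemma}
\begin{proof}
For large $n$ we have $F(n+1)\geq w(n)F(n)$, so $J_{n+1}$ contains $d(n)$ disjoint intervals of length $F(n)$. Fix these intervals, and let $y_T$ list the members of $T_n$ on them, for all large $n$. Let $\hat S_n$ be the set of strings that some member of $S_{n+1}$ shows on one of these intervals. Then $|\hat S_n|\leq d(n)|S_{n+1}|$, so $\hat S$ is thin. If $y_T\in[S]_\infty$ then $T_n\subseteq\hat S_n$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(\mu,\nu,\kappa,\lambda)$ be the type of $\I_f$. Condition (A1) and the inequalities $\cf(\kappa),\cf(\lambda)\geq\mu$ hold for every proper $\sigma$-ideal containing the singletons.

Suppose $\cf(\nu)<\mu$. By Lemma \ref{thin} there are families $\mathcal F_i$ ($i<\cf(\nu)$) of thin sequences, each of size $<\nu$, such that the sets $[S]_\infty$ with $S\in\bigcup_i\mathcal F_i$ cover $2^\omega$. Pick $x_i\notin\bigcup_{S\in\mathcal F_i}[\hat S]_\infty$. By Lemma \ref{loc}, some narrow $T$ has all the $x_i$ in $[T]_*$. By Lemma \ref{code}, $y_T$ is not covered, a contradiction. (Localizing the partial solutions is also the idea of the proof of $\cf(\cov(\M))\geq\add(\N)$, see \cite[Ch.~5]{BJ}.)

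For (A3), let $\la\lambda_i:i<\cf(\lambda)\ra$ be cofinal in $\lambda$. If $\nu=\lambda$ we use an argument of Fremlin. Take a base $\{X_\alpha:\alpha<\lambda\}$ of $\I_f$ and points $x_i\notin\bigcup_{\alpha<\lambda_i}X_\alpha$. Then $\{x_i:i<\cf(\lambda)\}\notin\I_f$, so $\kappa\leq\cf(\lambda)$.

If $\kappa=\lambda$, write $2^\omega=\bigcup_{\alpha<\lambda}[T^\alpha]_*$ by Lemma \ref{loc}. For each $i$ there is a thin $S^i$ with $\{y_{T^\alpha}:\alpha<\lambda_i\}\subseteq[S^i]_\infty$. By Lemma \ref{code} the sets $[\hat S^i]_\infty$ cover $2^\omega$, so $\nu\leq\cf(\lambda)$.
\end{proof}

\section{Preservation properties}\label{SecPres}

\subsection{Generic functions of random reals}\label{SubRand}

Fix disjoint sets $X,Y$ and sets $u_x\subseteq Y$ for $x\in X$. Let $\Omega:=2^{Y\times\omega}$, with the product measure. The members of $Y\times\omega$ are \emph{bits}, and $x$ \emph{sees} the bits in $u_x\times\omega$.

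\begin{definition}
$\Sb$ consists of the sequences $p=\la p_x:x\in X\ra$ such that each $p_x:\Omega\to\omega^{<\omega}$ depends only on finitely many bits, all seen by $x$, and $\dom\,p:=\{x:p_x\text{ is not constantly }\emptyset\}$ is finite. Put $q\leq p$ if $q_x(r)\supseteq p_x(r)$ for all $x$ and $r$.
\end{definition}

An $\Sb$-generic filter $G$ gives continuous functions $z_x:\Omega\to\omega^\omega$. Force over $V[G]$ with the measure algebra of $\Omega$ to obtain $r$, and put
\[g_x:=z_x(r)\quad(x\in X),\qquad g_y:=r(y,\cdot)\quad(y\in Y).\]
Although $\Sb$ may collapse cardinals, we will force only with the algebra of $g$. For an event $B$, let $\Pr(B)\in V[G]$ be the measure of the set of $r$ for which $g\in B$. Thus $B$ has nonzero truth value iff some $p\in\Sb$ forces $\Pr(B)>0$.

For $A\subseteq X\cup Y$, let $\Sb_A$ be the poset defined in the same way from $X\cap A$, $Y\cap A$ and the sets $u_x\cap A$. If $r'$ assigns values to the bits in $(Y\smallsetminus A)\times\omega$, let $p[r']\in\Sb_A$ result from $p$ by substituting $r'$ and dropping the coordinates outside $A$.

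Given a finite set $K$ and sets $K_x\subseteq K$, a family of conditions $\la p^j:j\in2^K\ra$ is \emph{coherent} if $p^j_x$ depends only on $j\res K_x$. In $\Sb$ and in $\Sb_A$ we have:
\begin{enumerate}
\item[$(*)$] If $\la p^j\ra$ is coherent and the sets $D_j$ are dense open, then there is a coherent family of conditions $q^j\leq p^j$ with $q^j\in D_j$.
\end{enumerate}
Indeed, treat the indices one at a time. After strengthening the $j$-th condition, copy its $x$-th entry to all $j'$ with $j'\res K_x=j\res K_x$.

\begin{lemma}\label{local}
\begin{enumerate}[(a)]
\item Let $C\subseteq\Omega$ be given by prescribing finitely many bits, and suppose $p_x\res C=q_x\res C$ for all $x$. Then $p$ and $q$ force the same rational bounds on $\Pr(B\cap C)$, for any event $B$.
\item For every $r'\in V[G]$ as above, $\{p[r']:p\in G\}$ generates an $\Sb_A$-generic filter over $V$.
\end{enumerate}
\end{lemma}
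\begin{proof}
(a) Write $p\res C:=\la p_x\res C:x\in X\ra$. Suppose $p'\res C\leq p\res C$. Let $C_x\supseteq C$ be given by those prescriptions that concern bits seen by $x$. Let $p''_x$ equal $p'_x$ on $C_x$ and $p_x$ elsewhere. Then $p''\in\Sb$, $p''\leq p$ and $p''\res C=p'\res C$. So $p\mapsto p\res C$ is a projection onto its range. Since $\Pr(B\cap C)$ is computed absolutely from the functions $z_x\res C$, what $p$ forces about it depends only on $p\res C$.

(b) Let $D\subseteq\Sb_A$ be dense open and $p\in\Sb$. Let $K$ be the finite set of bits in $(Y\smallsetminus A)\times\omega$ on which $p$ depends, and let $K_x$ consist of those seen by $x$. The family $\la p[j]:j\in2^K\ra$ is coherent, so $(*)$ gives coherent extensions $q^j\in D$. Put $q_x(r):=q^{r\res K}_x(r)$ for $x\in A$, and $q_x:=p_x$ otherwise. By coherence $q\in\Sb$. Also $q\leq p$, and $q[r']\in D$ for every $r'$.
\end{proof}

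\begin{theorem}\label{ccc}
The algebra of $g$ is ccc.
\end{theorem}
\begin{proof}
Suppose that events $B_\xi$ ($\xi<\omega_1$) have pairwise disjoint nonzero truth values. We may assume that $p^\xi\Vdash\Pr(B_\xi)>\varepsilon$ for a fixed rational $\varepsilon>0$. Thinning out, we may also assume:
\begin{itemize}
\item the sets $\dom\,p^\xi$ form a $\Delta$-system with root $R$;
\item $p^\xi$ depends only on the bits in a fixed finite set $K_*$ and on further distinct bits $\beta^\xi_l$ ($l<m$);
\item for $x\in R$, the set $K_x:=\{l<m:x\text{ sees }\beta^\xi_l\}$ does not depend on $\xi$, and there is a single function $\sigma_x$ with $p^\xi_x(r)=\sigma_x(r\res K_*,\la r(\beta^\xi_l):l<m\ra)$.
\end{itemize}
Put $K_x:=\emptyset$ for $x\notin R$, and fix $n>2^{m+1}/\varepsilon$. For $j\in2^m$ let $C_{\xi,j}:=\{r:\forall l<m\ (r(\beta^\xi_l)=j(l))\}$. Define $q^j\in\Sb$ by $q^j_x(r):=\sigma_x(r\res K_*,j)$ for $x\in R$, and $q^j_x:=p^\xi_x$ for $x\in\dom\,p^\xi\smallsetminus R$ with $\xi<n$; the other entries are trivial.

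This family is coherent. By $(*)$ we can strengthen it so that, for some integers $k_{\xi,j}$,
\[q^j\Vdash \frac{k_{\xi,j}}{n}\leq\Pr(B_\xi\cap C_{\xi,j})<\frac{k_{\xi,j}+1}{n}\qquad(\xi<n,\ j\in2^m).\]
As the $B_\xi$ are forced to be almost surely disjoint, $\sum_{\xi<n}(k_{\xi,j}+1)/n\leq2$ for each $j$.

Now fix $\xi<n$, and put $q_x(r):=q^j_x(r)$ for $r\in C_{\xi,j}$. By coherence $q$ is a condition, and $q\leq p^\xi$. It agrees with $q^j$ on $C_{\xi,j}$, so Lemma \ref{local}(a) gives $\varepsilon<\sum_j(k_{\xi,j}+1)/n$. Summing over $\xi<n$ yields $n\varepsilon<2^{m+1}$, a contradiction.
\end{proof}

Let $A\subseteq X\cup Y$. Say that $x\in X$ is \emph{above} $A$ if $x\notin A$ and $A\cap Y\subseteq u_x$. Say that $y\in Y$ is \emph{above} $A$ if $y\notin A$ and $y\notin u_x$ for all $x\in A\cap X$.

\begin{lemma}\label{above}
If $h$ is a term over $A$, then the following are forced.
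\begin{enumerate}[(a)]
\item If $y\in Y$ is above $A$, then $g_y$ is not in the null set coded by $h(g)$ (for any Borel coding of null sets by reals).
\item If $x\in X$ is above $A$, then $g_x=^\infty h(g)$.
\item If $x\in X\smallsetminus A$, then $g_x\not\leq^*h(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each statement has probability $1$ in $V[G]$.

(a) The value $h(g)$ does not depend on the bits in $\{y\}\times\omega$, so Fubini's theorem applies.

(b) By Lemma \ref{local}(b) for $A\cup\{x\}$ and Fubini's theorem, it suffices to argue for $\Sb_{A\cup\{x\}}$. This is the product of $\Sb_A$ with a factor for $x$, and now $x$ sees all the bits. In the $\Sb_A$-extension, choose for each $n$ a function $\tau_n$ of finitely many bits with $\Pr(h(g)(n)\neq\tau_n(r))<2^{-n}$. By genericity of the second factor, there are infinitely many $n$ such that $z_x(r)(n)=\tau_n(r)$ for all $r$. Apply the Borel--Cantelli lemma.

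(c) In the extension by the coordinates other than $x$, choose $b\in\omega^\omega$ with $\Pr(h(g)(n)\geq b(n))<2^{-n}$. By genericity there are infinitely many $n$ such that $z_x(r)(n)=b(n)$ for all $r$. Conclude as in (b).
\end{proof}

\subsection{Iterations with non-transitive memory}\label{SubMem}

In this subsection assume GCH. Fix a regular uncountable $\mu$, an ordinal $\delta$, and a regular $\chi>\max\{|\delta|,\mu^{+\omega}\}$.

\begin{definition}
A \emph{configuration} is a set $L$ in which each $a\in L$ has a \emph{kind} C, E or S, a \emph{level} $\ell(a)<\delta$, and a \emph{memory} $m(a)\subseteq\{b\in L:\ell(b)<\ell(a)\}$. A set $A\subseteq L$ is \emph{closed} if $m(a)\subseteq A$ for all $a\in A$ of kind S. We require that every $m(a)$ is closed, that $m(a)=\emptyset$ for kind C, and that $|m(a)|<\mu$ for kind S.
\end{definition}

Unions of closed sets are closed. The least closed set containing $b$ is denoted by $\cl(b)$, and it has size $<\mu$. A closed set $A$ is itself a configuration, with memories $m(a)\cap A$. An \emph{embedding} is an isomorphism onto a closed set.

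Two configurations with a common closed part can be amalgamated by taking their union and adding no new memory relations. Unions of chains of embeddings are configurations. As $\chi^{<\chi}=\chi$, the usual construction of homogeneous universal structures gives a configuration $L$ of size $\chi$ such that:
\begin{enumerate}[(H1)]
\item if $|K|<\chi$ and $A$ is a common closed part of $K$ and $L$, then there is an embedding of $K$ into $L$ fixing $A$ pointwise;
\item every embedding into $L$ of a closed subset of $L$ of size $<\chi$ extends to an automorphism of $L$.
\end{enumerate}
Fix such an $L$.

\begin{definition}
By recursion on $\zeta\leq\delta$, let $\PP_\zeta$ consist of the finite functions $p$, defined on elements of level $<\zeta$, such that $p(a)=(s^p_a,H^p_a)$, where $H^p_a$ is a finite set of terms over $m(a)$ and:
\begin{itemize}
\item for kinds C and E, $s^p_a\in\omega^{<\omega}$, and for kind C, $H^p_a=\emptyset$;
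\item for kind S, $s^p_a$ is an initial segment of a slalom of width $\id$, and $|H^p_a|\leq|s^p_a|$.
\end{itemize}
We call $s^p_a$ the \emph{stem}, and $g_a$ names the union of the stems at $a$ in the generic filter $G$. Write $p\res\zeta$ for the restriction of $p$ to levels $<\zeta$.

Put $q\leq p$ if, for all $a\in\dom\,p$, we have $a\in\dom\,q$, $s^p_a\subseteq s^q_a$, $H^p_a\subseteq H^q_a$ and, for all $h\in H^p_a$ and $|s^p_a|\leq n<|s^q_a|$, the condition $q\res\ell(a)$ forces $h(g)(n)\neq s^q_a(n)$ (kind E) or $h(g)(n)\in s^q_a(n)$ (kind S).
\end{definition}

This is the usual dense subset of a FS iteration of FS products of Cohen forcing and restricted eventually different and localization forcings. It is ccc, and every real in the $\PP_\zeta$-extension is given by a term over the elements of level $<\zeta$. For each term $h$ over $m(a)$, it is forced that $g_a\neq^*h(g)$ if $a$ has kind E, and that $g_a$ localizes $h(g)$ if $a$ has kind S.

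Automorphisms of $L$ act on $\PP_\delta$. Also, suppose that finitely many conditions have equal stems at common coordinates, and equal values at common coordinates of kind S. Then their coordinatewise union is a common extension.

We will twice use the following way of copying a configuration $B$. Let $I$ be a set with equivalence relations $\sim_b$ ($b\in B$) such that $\sim_a$ refines $\sim_b$ whenever $a$ has kind S and $b\in m(a)$. Let $b^\iota$ be the pair formed by $b$ and the $\sim_b$-class of $\iota$, with the kind and level of $b$. Let $B^I:=\{b^\iota:b\in B,\ \iota\in I\}$, with
\[m(a^\iota):=\begin{cases}\{b^\iota:b\in m(a)\}&\text{if $a$ has kind S,}\\ \{b^{\iota'}:b\in m(a),\ \iota'\in I\}&\text{otherwise.}\end{cases}\]
Then $B^I$ is a configuration and each map $b\mapsto b^\iota$ is an embedding. Two copies of one condition have equal stems at common coordinates, and equal values at common coordinates of kind S.

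\begin{lemma}\label{limit}
Let $p_i\in\PP_\delta$ ($i<\omega$) have domains forming a $\Delta$-system whose root $R$ consists of elements of pairwise different levels. Assume that, for $a\in R$, neither $s^{p_i}_a$ nor $|H^{p_i}_a|$ depends on $i$, and that $H^{p_i}_a$ does not depend on $i$ when $a$ has kind S. Then some condition forces that $p_i\in G$ for infinitely many $i$.
\end{lemma}
\begin{proof}
We want to take ultrafilter limits at the root coordinates of kind E. Such a limit need not be a term over the relevant memory, so we first make many copies of the sequence and then select one for which the memories can be enlarged.

Let $a_0,\ldots,a_{k-1}$ be the members of $R$ of kind E, with levels $\zeta_0<\cdots<\zeta_{k-1}$, and put $\zeta_k:=\delta$. Let $B$ be a closed set of size $<\mu$ containing all coordinates mentioned by the $p_i$ and their terms. Put $I:=\prod_{j<k}\mu^{+(k-j)}$, and let $\iota\sim_b\iota'$ iff $\iota(j)=\iota'(j)$ for all $j$ with $b\notin m(a_j)$. Since each $m(a_j)$ is closed, $B^I$ is defined.

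By recursion on $j\leq k$ we choose a set $I_j\subseteq I$, obtained by fixing the first $j$ values of $\iota$, an embedding $\phi_j$ of $B^{I_j}\subseteq B^I$ into $L$, and conditions $q^\iota_j\in\PP_{\zeta_j}$ for $\iota\in I_j$. Writing $p^\iota_i$ for the image of $p_i$ under $b\mapsto\phi_j(b^\iota)$, we require:
\begin{enumerate}
\item[$(\dagger_j)$] $\PP_{\zeta_j}$ forces that any finitely many of the sets $Z^\iota:=\{i:p^\iota_i\res\zeta_j\in G\}$ with $q^\iota_j\in G$ have infinite intersection.
\end{enumerate}
This suffices. Indeed, $I_k$ is a singleton $\{\iota\}$, and by (H2) the sequence $\la p^\iota_i:i<\omega\ra$ is an automorphic image of the given one.

\emph{The first step.} Take any $\phi_0$. Let $q^\iota_0$ be the restriction of $p^\iota_i\res\zeta_0$ to the copies of members of $R$, which does not depend on $i$. Suppose $r\in\PP_{\zeta_0}$ extends finitely many $q^\iota_0$. For all large $i$, the non-root coordinates of the corresponding $p^\iota_i$ lie outside $\dom\,r$. Adding the union of their values at these coordinates to $r$ gives a common extension of $r$ and the $p^\iota_i\res\zeta_0$. This proves $(\dagger_0)$.

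\emph{Choice of $I_{j+1}$ and $\phi_{j+1}$.} Let $\dot D$ be a $\PP_{\zeta_j}$-name for a free ultrafilter on $\omega$ containing all $Z^\iota$ with $q^\iota_j\in G$. Enumerate $H^{p_i}_{a_j}$ as $\{h_{i,l}:l<t\}$, with copies $h^\iota_{i,l}$. Consider the real whose $n$-th value is $\lim_{i\to\dot D}h^\iota_{i,l}(g)(n)$ if this limit exists in $\omega$, and is $0$ otherwise. It is given by a term $h^\iota_l$. Choose a closed set $C^\iota$ of size $<\mu$, with levels $<\zeta_j$, such that all $h^\iota_l$ ($l<t$) are terms over $C^\iota$.

The terms $h_{i,l}$ are over $m(a_j)$, so $h^\iota_{i,l}$ does not depend on $\iota(j)$. We may therefore assume the same of $h^\iota_l$ and $C^\iota$. Hence $C:=\bigcup_{\iota\in I_j}C^\iota$ has size $<\mu^{+(k-j)}$. If $b\notin m(a_j)$ then $b^\iota$ determines $\iota(j)$. So we can fix the value $\iota(j)$, thereby defining $I_{j+1}$, in such a way that
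\begin{equation}\label{free}
\iota\in I_{j+1}\text{ and }\phi_j(b^\iota)\in C\ \Longrightarrow\ b\in m(a_j).
\end{equation}
Let $K$ result from the closed set $\phi_j[B^{I_{j+1}}]\cup C$ by adding $C$ to the memory of each $\phi_j(a_j^\iota)$, $\iota\in I_{j+1}$. This does not change the structure below level $\zeta_j$. By \eqref{free} and the definition of $m(a^\iota_j)$, it does not change the structure of $\phi_j[B^{I_{j+1}}]$ either. By (H1) there is an embedding $\psi$ of $K$ into $L$ that fixes all its elements of level $<\zeta_j$.

Put $\phi_{j+1}:=\psi\circ\phi_j$ on $B^{I_{j+1}}$. The conditions $p^\iota_i\res\zeta_j$ and the terms $h^\iota_{i,l}$ are unchanged, and now $h^\iota_l$ is a term over the memory of $\phi_{j+1}(a^\iota_j)$.

\emph{Choice of $q^\iota_{j+1}$.} Extend $q^\iota_j$ as follows. At $\phi_{j+1}(a^\iota_j)$ put $(s,\{h^\iota_l:l<t\})$, where $s$ is the common stem of the $p_i$ at $a_j$. At the copies of the other members of $R$ with level in $[\zeta_j,\zeta_{j+1})$, put the common value of the $p^\iota_i$.

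To check $(\dagger_{j+1})$, let $r\in\PP_{\zeta_{j+1}}$ extend $q^\iota_{j+1}$ for all $\iota$ in a finite set $I'$. Let $s^\iota$ be the stem of $r$ at $\phi_{j+1}(a^\iota_j)$, and let $G\ni r\res\zeta_j$ be $\PP_{\zeta_j}$-generic. In $V[G]$ we have $s^\iota(n)\neq h^\iota_l(g)(n)$ whenever $|s|\leq n<|s^\iota|$. So $D$ contains the set of those $i$ such that, for all $\iota\in I'$,
\begin{equation}\label{good}
p^\iota_i\res\zeta_j\in G\quad\text{and}\quad s^\iota(n)\neq h^\iota_{i,l}(g)(n)\text{ for all }l<t\text{ and }|s|\leq n<|s^\iota|.
\end{equation}
Take such an $i$, as large as we like, for which the non-root coordinates of these $p^\iota_i$ lie outside $\dom\,r$. Choose $r'\in G$ that extends $r\res\zeta_j$ and the $p^\iota_i\res\zeta_j$, and that forces \eqref{good}.

Now modify $r$ in three ways. Replace $r\res\zeta_j$ by $r'$. Add the terms $h^\iota_{i,l}$ at $\phi_{j+1}(a^\iota_j)$. Add the union of the values of the $p^\iota_i$ at their non-root coordinates with level in $[\zeta_j,\zeta_{j+1})$. The result extends $r$ and $p^\iota_i\res\zeta_{j+1}$ for all $\iota\in I'$, as required.
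\end{proof}

\begin{lemma}\label{key}
Let $A\subseteq L$ be a closed set of size $<\mu$ whose elements have pairwise different levels. Let $h$ be a term over $A$, and let $x\notin A$ have kind C. Then $\PP_\delta$ forces $g_x\not\leq^*h(g)$. If $x\notin m(a)$ for all $a\in A$, then it also forces $g_x=^\infty h(g)$.
\end{lemma}
\begin{proof}
Suppose that $p$ forces a failure of one of the statements from some fixed point on. We may assume $x\in\dom\,p$. Fix $n\geq|s^p_x|$ beyond that point. For $k<\omega$, obtain $p^k\leq p$ by extending the stem at $x$ so that its $n$-th value is $k$. Then $p^k$ forces $h(g)(n)\geq k$ in the first case, and $h(g)(n)\neq k$ in the second.

Let $B\supseteq A$ be a closed set of size $<\mu$ containing all coordinates mentioned by $p$ and its terms. Put $I:=\{(i,k):k\leq i<\omega\}$. Let $\sim_b$ identify all pairs if $b\in A$, identify the pairs with the same first entry if $b\notin A$ and $x\notin\cl(b)$, and be equality if $x\in\cl(b)$. Identify the copy of $A$ in $B^I$ with $A$, and embed $B^I$ into $L$ over $A$. By (H2), the maps $b\mapsto b^{(i,k)}$ extend to automorphisms $\pi_{i,k}$ of $L$. These fix $A$ pointwise, and so they fix $h$.

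In the first case put $p_i:=\pi_{i,i}(p^i)$. In the second case let $p_i$ be the coordinatewise union of the conditions $\pi_{i,k}(p^k)$ for $k\leq i$. This is a common extension of them, because the copies of $x$ are distinct. Moreover, if $a\in A$ then $x\notin\cl(b)$ for all $b\in m(a)$, so the value of $\pi_{i,k}(p^k)$ at $a$ does not depend on $k$.

In both cases the $p_i$ satisfy the hypothesis of Lemma \ref{limit} with root $A\cap\dom\,p$, and $p_i\Vdash h(g)(n)\geq i$. This contradicts that lemma.
\end{proof}

\subsection{Adding one random real}

Part (a) below is known (see \cite{CP,Pa,BRS}). Part (b) follows the idea, from \cite{Pa}, of using a ground model function to pick fresh parts of the random real.

\begin{lemma}\label{onerandom}
Let $\rho$ be random over $W$. Then the following hold in $W[\rho]$.
\begin{enumerate}[(a)]
\item $\add(\N)\geq\add(\N)^W$, $\non(\M)\leq\non(\M)^W$ and $\cov(\M)\geq\cov(\M)^W$. Also, $\bb$, $\dd$ and $\cc$ keep their values.
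\item $\cov(\I_{\id})\geq\non(\M)^W$ and $\non(\I_{\id})\leq\cov(\M)^W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Sigma$ be the countable set of locally constant functions $2^\omega\to\omega$. For each name $\dot x$ for a member of $\omega^\omega$, the Borel--Cantelli lemma gives $x^*\in\Sigma^\omega\cap W$ such that $\dot x(n)=x^*(n)(\rho)$ for almost all $n$. Evaluation at $\rho$ turns a slalom that localizes $x^*$ into one that localizes $\dot x$, and any $y=^\infty x^*$ into a real infinitely often equal to $\dot x$. The three inequalities follow by Theorem \ref{bart}. The rest holds because random forcing is ccc, $\omega^\omega$-bounding and of size $\cc$.

(b) Use the notation of Section \ref{SecZFC} for $f=\id$. Regard $\rho$ as a family of independent uniformly distributed strings $\rho_{n,k}\in2^{J_n}$ ($n\geq1$, $k<\omega$). For $e\in\omega^\omega\cap W$, let $x_e\in2^\omega$ satisfy $x_e\res J_n=\rho_{n,e(n)}$ for $n\geq1$.

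Let $\dot S$ name a thin sequence, and put $N_n:=2^{|J_n|}$ and $\dot R_n:=\{s\res J_n:s\in\dot S_n\}$. After emptying finitely many terms of $\dot S$, we may assume $|\dot R_n|\leq2^{-n}N_n$ for all $n$. In $W$ define
\[\varphi(n):=\{k:\Pr(\rho_{n,k}\in\dot R_n)>2^{1-n}\}.\]
Fix $n$, and let $v_{k,s}:=1_{\{\rho_{n,k}=s\}}-1/N_n$. In $L^2$ we have
\[\Pr(\rho_{n,k}\in\dot R_n)\leq2^{-n}+\sum_{s\in2^{J_n}}\big\la1_{\{s\in\dot R_n\}},v_{k,s}\big\ra.\]
So, for each $k\in\varphi(n)$, one of these inner products exceeds $2^{-n}/N_n$. For fixed $s$ the $v_{k,s}$ are orthogonal and of norm $\leq1$, so by Bessel's inequality this happens for at most $4^nN_n^2$ values of $k$. Hence $|\varphi(n)|\leq4^nN_n^3$, a bound that does not depend on $\dot S$.

If $e$ avoids $\varphi$, then $x_e\notin[\dot S]_\infty$ is forced, by the Borel--Cantelli lemma. Both inequalities now follow from Lemma \ref{thin} and Theorem \ref{bart} applied in $W$.
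\end{proof}

\section{Consistency results}\label{SecCon}

Assume GCH throughout this section. If $(\mu,\nu,\kappa,\lambda)$ is admissible, then $\nu^{<\mu}=\nu$, $\kappa^{<\mu}=\kappa$ and $\lambda^{<\mu}=\lambda$ by (A2). By (A3),
\begin{equation}\label{arith}
\max\{\nu,\kappa\}^{<\min\{\nu,\kappa\}}\leq\lambda.
\end{equation}

\begin{lemma}\label{graph}
If $(\aleph_1,\nu,\kappa,\lambda)$ is admissible, then there are $X$, $Y$ and $\la u_x:x\in X\ra$ as in Subsection \ref{SubRand}, with $|Y|\leq|X|=\lambda$, and sets $X_0\subseteq X$ of size $\nu$ and $Y_0\subseteq Y$ of size $\kappa$, such that for all $A\subseteq X\cup Y$:
\begin{enumerate}[(i)]
\item if $|A|<\kappa$ then some $x\in X$ is above $A$;
\item if $|A|<\nu$ then some $y\in Y$ is above $A$;
\item if $A$ is countable then some $x\in X_0$ and some $y\in Y_0$ are above $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to get $|X|,|Y|\leq\lambda$, because we can afterwards add $\lambda$ many points $x$ with $u_x=\emptyset$. Below, $X$ and $Y$ are understood as disjoint copies of the sets indicated.

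\emph{Case 1: $\kappa<\nu$, or $\kappa=\nu$ is regular.} Put $Y:=\nu$, $X:=[\nu]^{<\kappa}$, $u_x:=x$, $X_0:=[\nu]^{\leq\aleph_0}\cap X$ and $Y_0:=\kappa$. The sizes are right by \eqref{arith}. A member of $X$, or of $X_0$, has $\nu$ many supersets there, which gives (i) and the first half of (iii). The union of fewer than $\nu$ members of $X$ has size $<\nu$, which gives (ii). The union of countably many has size $<\kappa$, which gives the second half of (iii).

\emph{Case 2: $\nu<\kappa$.} Dually, put $X:=\kappa$, $Y:=[\kappa]^{<\nu}$, $u_x:=\{y:x\notin y\}$, $X_0:=\nu$ and $Y_0:=[\kappa]^{\leq\aleph_0}$. The verification is that of Case 1 with the two sides exchanged.

\emph{Case 3: $\kappa=\nu$ is singular.} Then $\kappa^+\leq\lambda$ by (A3). Put $X=Y:=\kappa^+$ and $X_0=Y_0:=\kappa$. Choose $v_\alpha\in[\alpha]^{<\kappa}$ for $\alpha<\kappa^+$ so that $v_\alpha=\alpha$ when $\alpha<\kappa$, and so that each member of $[\kappa^+]^{<\kappa}$ occurs cofinally often. Let
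\[y\in u_x\iff(y<x\text{ and }y\in v_x)\text{ or }(x<y\text{ and }x\notin v_y).\]
For (i) take a large $x$ with $v_x=A\cap Y$, and for (ii) a large $y$ with $v_y=A\cap X$. Each $u_x$ meets $Y_0$ in fewer than $\kappa$ points, and each $y$ lies outside $u_x$ for fewer than $\kappa$ many $x\in X_0$. As $\cf(\kappa)>\omega$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Force with the algebra of $g$ from Subsection \ref{SubRand}, for the sets given by Lemma \ref{graph}. It is ccc by Theorem \ref{ccc}. Hence every real in the extension is given by a term over a countable set, and $\cc\leq\lambda$.

By Lemma \ref{above}(a), item (ii) gives $\cov(\N)\geq\nu$, and item (iii) shows that $\{g_y:y\in Y_0\}$ is not null. By Lemma \ref{above}(b) and Theorem \ref{bart}, item (i) gives $\cov(\M)\geq\kappa$, and item (iii) gives $\non(\M)\leq\nu$. Since $\cov(\N)\leq\non(\M)$ and $\cov(\M)\leq\non(\N)$, these four cardinals have the stated values.

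By Lemma \ref{above}(c), each real dominates only countably many $g_x$. So $\bb=\aleph_1$ and $\dd\geq\lambda$.
\end{proof}

\begin{theorem}\label{left}
Let $(\mu,\nu,\kappa,\lambda)$ be admissible, and let $\theta$ be regular with $\nu\leq\theta\leq\kappa$. Then some ccc poset forces
\[\add(\N)=\bb=\mu,\quad\non(\M)=\nu,\quad\cov(\M)=\kappa,\quad\dd=\cc=\lambda.\]
\end{theorem}
\begin{proof}
Let $\delta$ be the ordinal product $\lambda\theta$. Define a configuration $L_0$ on $\delta$ with $\ell(a)=a$. The elements below $\lambda$ have kind C. For $0<\eta<\theta$, the interval $[\lambda\eta,\lambda(\eta+1))$ contains
\begin{itemize}
\item for each closed $A\subseteq\lambda\eta$ of size $<\mu$, an element of kind S with memory $A$;
\item for each $v\in[\kappa]^{<\nu}$, an element $e_{\eta,v}$ of kind E with memory $\{b<\lambda\eta:\cl(b)\cap\kappa\subseteq v\}$.
\end{itemize}
There is enough room by \eqref{arith}; any remaining elements get kind C. The memory of $e_{\eta,v}$ is closed, and it meets $\kappa$ exactly in $v$.

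Take $L$ as in Subsection \ref{SubMem}, and assume by (H1) that $L_0$ is a closed part of $L$. Force with the algebra of $\la g_a:a\in L_0\ra$ inside the completion of $\PP_\delta$. It is ccc and forces $\cc\leq\lambda$. Every real is given by a term over a closed set $A\subseteq L_0$ of size $<\mu$, and every subset of $L_0$ of size $<\theta$ is bounded in $\delta$.

Fewer than $\mu$ reals are given by terms over a single such $A$. They are localized by some $g_a$ of kind S, so $\add(\N)\geq\mu$. By Lemma \ref{key}, each real dominates fewer than $\mu$ of the reals $g_x$, $x<\lambda$. Hence $\bb\leq\mu$ and $\dd\geq\lambda$.

Fewer than $\nu$ reals are given by terms over one closed set $A$ of size $<\nu$. For large $\eta$ this set is contained in the memory of $e_{\eta,A\cap\kappa}$, so $\non(\M)\geq\nu$. In the same way, every real is eventually different from $g_{e_{\eta,v}}$ for some $\eta$ and some $v\in[\kappa]^{<\mu}$. Thus $\cov(\M)\leq\kappa^{<\mu}\cdot\theta=\kappa$.

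Finally, let $h$ be a term over a closed $A\subseteq L_0$ of size $<\mu$. As $\mu\leq\cf(\nu)$, the set
\[v(A):=\kappa\cap\Big(A\cup\bigcup_{a\in A}m(a)\Big)\]
has size $<\nu$. By Lemma \ref{key}, $g_x=^\infty h(g)$ for all $x\in\kappa\smallsetminus v(A)$. So $\{g_x:x<\nu\}$ witnesses $\non(\M)\leq\nu$. Fewer than $\kappa$ sets $v(A)$ cannot cover $\kappa$, because either $\nu<\kappa$ or $\kappa=\theta$ is regular. Hence $\cov(\M)\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The identity is steady, so (b) implies (c). Admissibility is absolute to cofinality preserving extensions, so (c) implies (a) by Theorem \ref{A}.

Assume (a). If $\mu=\aleph_1$, then (b) follows from Theorems \ref{C} and \ref{known}. Otherwise, force as in Theorem \ref{left} and then add one random real. By Lemma \ref{onerandom} and Theorem \ref{known}, every increasing $f$ in the final model satisfies
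\begin{gather*}
\mu\leq\add(\N)\leq\add(\I_f)\leq\bb=\mu,\qquad \lambda=\dd\leq\cof(\I_f)\leq\cc=\lambda,\\
\nu\leq\cov(\I_{\id})\leq\cov(\I_f)\leq\non(\M)\leq\nu,\\
\kappa\leq\cov(\M)\leq\non(\I_f)\leq\non(\I_{\id})\leq\kappa.\qedhere
\end{gather*}
\end{proof}

\section{Discussions and Open Questions}\label{SecQ}

Theorem \ref{B} leaves out one family of quadruples.

\begin{question}
Assume GCH, and let $(\mu,\nu,\kappa,\lambda)$ be admissible with $\mu>\aleph_1$. Suppose that $\kappa<\nu$, or that $\kappa=\nu$ is singular. Can it be forced to be the type of all Yorioka ideals?
\end{question}

Neither construction applies directly. A FS iteration whose length has uncountable cofinality places that cofinality between $\non(\M)$ and $\cov(\M)$. In Subsection \ref{SubRand} one would like to add coordinates for localization. However, the proof of Theorem \ref{ccc} merges $n$ conditions, where $n$ is chosen after the stems, and localization forcing does not allow this.

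Steadiness is used only in Lemma \ref{code}. It costs nothing in statements about all sufficiently large $f$, but we do not know whether it is needed for a single ideal.

\begin{question}
Is it consistent that $\cov(\I_f)$ has countable cofinality for some increasing $f$?
\end{question}

\end{document}
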